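# Sturm templates: a geometric characterization of signed Thom-Smale complexes in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The global attractor of a dissipative equation $u_t=u_{xx}+f(x,u,u_x)$ with Neumann boundary conditions and hyperbolic equilibria is a regular cell complex whose cell boundaries split into signed hemispheres. Fiedler and Rocha recovered the two boundary orders of the equilibria from this signed complex, assuming that it does come from such an equation. Which signed complexes do so was known only in the planar case and for 3-balls. We answer this question in all dimensions. The necessary and sufficient conditions concern tilings of hemispheres, acyclicity, the cells adjacent to a given cell, and overlaps. We also show that a closed cell or hemisphere of a Sturm complex need not be a signed Sturm complex itself.

## 1 Introduction

Consider the scalar parabolic equation

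$$u_t=u_{xx}+f(x,u,u_x),\qquad 0<x<1, \tag{1.1}$$

with Neumann boundary conditions. Throughout, $f\in C^2$ is dissipative and all equilibria are hyperbolic. The equilibria form a finite set $\mathcal E$ of odd cardinality $N$. The *Sturm global attractor* is the union of their unstable manifolds $c_v=W^u(v)$, of dimensions $i(v)$. We write $v\leadsto w$ if there is a heteroclinic orbit from $v$ to $w$.

The *zero number* $z(\varphi)$ counts strict sign changes, and $z(\varphi)=j_\pm$ means $z(\varphi)=j$ and $\pm\varphi(0)>0$. For the difference of two solutions, $z$ is nonincreasing in time and drops at multiple zeros [An88].

The values at $x=\iota\in\{0,1\}$ define two total orders $<_\iota$ on $\mathcal E$. Their enumerations $h_\iota:\{1,\dots,N\}\to\mathcal E$ are the *boundary orders*, and $\sigma=h_0^{-1}\circ h_1$ is the *Sturm permutation*.

Given any two total orders, place the points on a horizontal axis according to $h_1$. Join $h_0(j)$ to $h_0(j+1)$ by an upper arc for odd $j$, and by a lower arc for even $j$. The result is a *dissipative meander* if $N$ is odd, $\sigma$ fixes $1$ and $N$, and no arcs cross. Its *Morse numbers* are

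$$i_1=0,\qquad i_{j+1}=i_j+(-1)^{j+1}\operatorname{sign}\big(\sigma^{-1}(j+1)-\sigma^{-1}(j)\big). \tag{1.2}$$

A *signed complex* is a finite regular cell complex $\mathcal C=\bigcup_{v\in\mathcal E}c_v$, with $i(v):=\dim c_v$, in which each $\partial c_v$ is partitioned into unions of cells $\Sigma^j_\pm(v)$, $0\le j<i(v)$. We require $\operatorname{clos}\Sigma^j_\pm(v)$ to be a closed $j$-ball with interior $\Sigma^j_\pm(v)$ and boundary $\bigcup_{l<j}\big(\Sigma^l_-(v)\cup\Sigma^l_+(v)\big)$. Isomorphisms are cell homeomorphisms which preserve these *hemispheres*. We usually write $v$ for $c_v$.

We use four known facts.

**(F1)** The Sturm permutations are exactly the dissipative meanders with nonnegative Morse numbers, and $i_j=i(h_0(j))$. See [FuR91, FR99].

**(F2)** Let $y,y'$ be neighbors in $<_\iota$. Then $z(y-y')=\min\{i(y),i(y')\}$. For $v\ne y,y'$, the difference $z(y'-v)-z(y-v)$ equals $i(y')-i(y)$ if $v$ lies between $y$ and $y'$ in $<_{1-\iota}$, and vanishes otherwise. See [FuR91, FR96].

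**(F3)** Let $i(v)>i(w)$. Then $w\in\partial c_v$ is equivalent to $v\leadsto w$ [He85]. It is also equivalent to the absence of a *blocking* equilibrium $y$, strictly between $v$ and $w$ in $<_0$, with $z(v-y)=z(y-w)=z(v-w)$. See [Wo02] and the appendix of part 2 of [FR18].

**(F4)** The attractor is a signed complex, the *signed Thom-Smale complex*. Here $\Sigma^j_\pm(v)$ consists of the cells $w$ with $v\leadsto w$ and $z(w-v)=j_\pm$. Distinct $u_1,u_2$ in the same closed hemisphere $\operatorname{clos}\Sigma^j_\pm(v)$ satisfy $z(u_1-u_2)<j$. See [FR15, FR18].

We call a signed complex *Sturm* if it is isomorphic to one from (F4). Theorem 1.2 of Fiedler and Rocha [FR20] recovers $h_0,h_1$ from a complex which is known to be Sturm. For an abstract signed complex, they point out three obstacles. Their recipe may fail to produce total orders. The orders may fail to form a meander. Finally, the attractor of the meander may differ from the given complex.

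These obstacles have been overcome for planar complexes [FR08] and for the closure of a single 3-cell [FR18]. The general problem is posed in [FR20] and again in [RF20]. To our knowledge it has remained open, even in dimension three. To state its solution we need some terminology.

An *incidence* is a pair of cells $e\subset\partial F$ of dimensions $k$ and $k+1$. We call $e$ a *facet* of $F$. The *label* of the incidence is $k$, and its *sign* is $\alpha$ if $e\in\Sigma^k_\alpha(F)$. In that case we write $e\in\Delta^\alpha F$ and $F\in\nabla^\alpha e$. The sets $\Delta^\pm v$ and $\nabla^\pm v$ are the *lower* and *upper fans* of $v$.

The incidences are the edges of two directed graphs. In $H_0$ we put $F\to e$ for sign $+$, and $e\to F$ for sign $-$. We obtain $H_1$ from $H_0$ by reversing all edges of odd label.

Let $v,y,q$ be successively incident cells of monotone dimensions. By regularity there is exactly one other cell $y'$ between $v$ and $q$, the *partner* of $y$. A member $y$ of a fan of $v$ is a *$\beta$-pole* of that fan if the partner $y'$ lies outside the fan whenever the incidence $yq$ has sign $\beta$. An incidence $e\in\Delta^\alpha F$ is a *link of type $\beta$* if $e$ is a $\beta$-pole of $\Delta^\alpha F$ and $F$ is a $\beta$-pole of $\nabla^\alpha e$. A link may have both types.

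**1.1 Definition.** A connected signed complex is a *Sturm template* if the following conditions hold.

**(i) Tiling.** For all $v$, all $1\le j<i(v)$, and all signs $\alpha,\beta$,

$$\Sigma^j_\alpha(v)\cup\Sigma^{j-1}_\beta(v)=\bigsqcup_F\big(c_F\cup\Sigma^{j-1}_\beta(F)\big),$$

where $F$ runs through the $j$-cells of $\Sigma^j_\alpha(v)$.

**(ii) Acyclicity.** Neither $H_0$ nor $H_1$ contains a directed cycle.

**(iii) Bipolarity.** Each nonempty upper fan has exactly one $+$pole and exactly one $-$pole.

**(iv) Overlap.** Let $y_0,\dots,y_{2m}$, $m\ge1$, be distinct cells, and let $\varepsilon=\pm1$. Assume $i(y_l)=i(y_0)+\varepsilon$ for odd $l$, and $i(y_l)=i(y_0)+2\varepsilon$ for even $l>0$. Suppose $y_0y_1$ is a link of *sign* $\alpha$, and all $y_ly_{l+1}$ with $l\ge1$ are links of *type* $\alpha$. Then the $\alpha$-poles of both fans of $y_{2m}$ in dimension $i(y_1)$ are incident to $y_0$.

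**1.2 Theorem.** *A signed complex of any dimension is Sturm if, and only if, it is a Sturm template.*

*In that case $h_\iota$ is the unique directed Hamiltonian path of $H_\iota$. The steps of $h_0$ are exactly the links whose type is opposite to their sign. The steps of $h_1$ are exactly the links whose type equals their sign.*

By lemma 2.2, the poles of lower fans are the leading constant and alternating descendants of [FR20]. Theorem 1.2 therefore contains the main theorem of that paper. It replaces the assumption that the complex comes from a PDE by conditions on the complex alone, and it supplies the PDE.

As a first example, take the 3-ball from the introduction of [FR20]. We list facets as $F=(\Delta^-F\mid\Delta^+F)$. There are vertices $1,9$, three edges $2,6,8=(1\mid9)$, faces $3=(2\mid8)$, $5=(2\mid6)$, $7=(6\mid8)$, and a 3-cell $4=(3\mid5,7)$. The fan $\Delta^+4$ has $-$pole $5$ and $+$pole $7$. The fan $\nabla^-1$ has $+$pole $2$ and $-$pole $8$. The links give $h_0=\mathrm{id}$ and $h_1=(1,8,3,4,7,6,5,2,9)$.

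Sections 2–4 remove the three obstacles, in the above order. Section 5 proves that (i)–(iv) are necessary and completes the proof. Section 6 discusses examples.

Several of our tools have precedents. The graph $H_0$ and its acyclicity are familiar from higher-categorical pasting diagrams [Str91, Ste04]; see [HK24] for a total order result related to theorem 2.4. Retraction of meander noses comes from [FR99, FR00]. Our version follows the cancellation of intersection points in combinatorial Floer homology [dSRS14] and in flow categories [JLS17]. Section 5 adapts projection arguments from [FR15, FR20] and uses the suspension of [RF20]. Time reversal of connection graphs appears, for special meanders, in [FR23].

## 2 Poles and links

In this section we derive the two total orders from (i)–(iii).

Each of (i)–(iv) is invariant under two involutions, the combinatorial forms of $u\mapsto-u$ and $x\mapsto1-x$. The first, $\kappa$, reverses all signs and hence both graphs $H_\iota$. The second, $\varrho$, reverses the signs of odd-dimensional hemispheres and swaps $H_0,H_1$. Together they allow us to reverse the signs at even and at odd labels independently. In particular, they act transitively on the pairs (sign, type) of a link.

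Condition (i) has the following consequence.

> **(2.1)** A $(j-1)$-cell in $\Sigma^j_\alpha(v)$ is a facet of exactly two $j$-cells of that hemisphere, with opposite signs. A $(j-1)$-cell in $\Sigma^{j-1}_\beta(v)$ is a facet of exactly one of them, with sign $\beta$.

An *$l$-flag* is a descending chain of $l$ incidences. For $j=i(v)-1$, statement (2.1) gives the *sign rule*: passing to the partner changes exactly one of the two signs of a 2-flag.

On 3-flags there are two moves, which replace the upper or the lower 2-flag by its partner. These moves arrange the 3-flags into cycles. Along a cycle, record the letter U whenever the uppermost sign changes, and L whenever the lowest sign changes.

**2.1 Lemma.** *Under condition (i), the cyclic word of each cycle is empty, UU, LL, or ULUL.*

**Proof.** Consider the flags $(Q,F,p,r)$ with fixed ends, and let $k=i(r)$. Each $p$ accounts for one upper move, which gives U exactly if $p\in\Sigma^{k+1}_\pm(Q)$. Each $F$ accounts for one lower move, which gives L exactly if $r\in\Sigma^{k+1}_\pm(F)$. Each letter occurs an even number of times on each cycle.

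We count the letters by (i). For $r\in\Sigma^{k+2}_\pm(Q)$ there are two L and no U. For $r\in\Sigma^k_\pm(Q)$ there are two U and no L. For $r\in\Sigma^{k+1}_\pm(Q)$ there are two of each. In this last case the two L occur in opposite hemispheres $\Sigma^{k+2}_\pm(Q)$, so the two U separate them. ∎

Call a $j$-cell $F\in\Sigma^j_\alpha(v)$ a *$\beta$-pole of that hemisphere* if $\Delta^\beta F\subset\Sigma^{j-1}_\beta(v)$. For $j=0$ this condition is vacuous. For $j=i(v)-1$ it describes the poles of $\Delta^\alpha v$.

**2.2 Lemma.** *Assume (i) and (ii). Then each $\Sigma^j_\alpha(v)$ has exactly one $\beta$-pole $F$. For $j\ge1$, the $\alpha$-poles of $\Sigma^{j-1}_\beta(F)$ and $\Sigma^{j-1}_\beta(v)$ coincide.*

Thus $F$ is the descendant $v^j(\alpha\beta\alpha\beta\ldots)$ of [FR20].

**Proof.** Poles exist, because otherwise we could cross $\beta$-facets inside the hemisphere forever and would find a cycle in $H_0$.

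Write $\to^*$ for directed paths in $H_0$. By (2.1) and descending induction on $l$, each $l$-cell $y\in\Sigma^l_+(v)$ satisfies $v\to^*y$. Likewise, each $l$-cell $y\in\Sigma^l_-(v)$ satisfies $y\to^*v$.

We prove uniqueness by induction on $j$, the case $j=0$ being trivial. By symmetry let $\alpha=-$ and $\beta=+$. Let $F$ be a $+$pole, and let $e$ be a $-$pole of $\Sigma^{j-1}_+(F)$. Then $e\in\Sigma^{j-1}_+(v)$.

Suppose $e$ is not a $-$pole there. By (2.1), some $p\in\Delta^-e$ is then a $+$facet of a cell $e'\in\Sigma^{j-1}_+(v)$. Since $p\in\Sigma^{j-2}_-(F)$, we obtain the forbidden cycle

$$p\to^*F\to^*v\to^*e'\to p.$$

Hence $e$ is the unique $-$pole of $\Sigma^{j-1}_+(v)$. By (2.1), it determines $F$. ∎

The induction in section 4 needs a class of objects larger than cell complexes.

**2.3 Definition.** A *scheme* consists of a finite nonempty set $\mathcal E$, a grading $i:\mathcal E\to\mathbb Z$, finitely many signed incidences between elements of adjacent grades, and a partner involution on 2-flags. Multiple incidences are allowed. The involution must preserve the ends of a flag and obey the sign rule. With graphs, fans, poles, and words defined as above, we require:

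- **(S1)** $H_0$ and $H_1$ are connected and acyclic.
- **(S2)** Each nonempty fan has exactly one pole of each type.
- **(S3)** Each cycle of 3-flags has the empty word, UU, LL, or ULUL.

In a scheme, the members of a fan are incidences, although we name them by their other endpoint. By lemmas 2.1 and 2.2, a connected signed complex with (i)–(iii) is a scheme. Schemes are invariant under $\kappa$ and $\varrho$. They are also invariant under the *duality* $i\mapsto1-i$, which keeps all signs, swaps upper and lower fans, and reverses both $H_\iota$.

If two members $y,y'$ of a fan of $v$ are partners between $v$ and $q$, their signs at $q$ are opposite. We draw an *arrow* $y\Rightarrow y'$ if $y\to q\to y'$ in $H_0$. The $+$pole of a lower fan is the sink of this acyclic graph, and the $-$pole is its source. In upper fans the roles are reversed. By (S2), every member lies on a path of arrows from the source to the sink.

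**2.4 Theorem.** *In any scheme, reachability in $H_\iota$ is a total order $<_\iota$. Neighbors are joined by exactly one incidence. These incidences are the links described in theorem 1.2.*

**Proof.** By $\varrho$ it suffices to treat $\iota=0$. The edges leaving $v$ form the fans $\Delta^+v$ and $\nabla^-v$. In each fan, the source strictly precedes all other members.

Suppose both fans are nonempty, with sources $e$ and $Q$. The flag $(Q,v,e)$ has signs $(-,+)$. Its partner has two equal signs, and is therefore a directed path between $Q$ and $e$. So $Q$ and $e$ are comparable.

Consequently $v$ has at most one immediate successor, joined to it by a single edge. By $\kappa$ the same holds for predecessors. Connectedness makes the order total.

A step $v\to y$ of this order is the source of its fan at $v$ and the sink of its fan at $y$. It is therefore a link of type opposite to its sign.

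Conversely, by $\kappa$, consider a link $F\to e$ of sign $+$ and type $-$. If $e$ is not the successor of $F$, that successor is some $Q\in\nabla^-F$ with $Q<_0e$. The partner of $(Q,F,e)$ then has signs $(+,+)$. This contradicts $F$ being the $-$pole of $\nabla^+e$. ∎

## 3 Overlap and meanders

We now show that condition (iv) prevents arcs from crossing.

Consider a connected signed complex with (i)–(iii), and fix $k\ge0$. Let $<'$ be $<_1$ for odd $k$, and the reverse of $<_1$ for even $k$. Congruences are modulo 2. The orders $<_0$ and $<'$ disagree on incidences of label $\equiv k$, and agree on all others.

Let $\pi(v)$ be the $<_0$-successor of $v$ if $i(v)\not\equiv k$, and the $<'$-successor if $i(v)\equiv k$, whenever that successor exists. The partial map $\pi$ is injective. By theorem 2.4, its steps are exactly the following links.

| step | order | change of dimension | label | sign | type |
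|---|---|---|---|---|---|
| ordinary | $<_0$ | $+1$ | $\not\equiv k$ | $-$ | $+$ |
| ordinary | $<'$ | $-1$ | $\not\equiv k$ | $+$ | $+$ |
| exceptional | $<_0$ | $-1$ | $\equiv k$ | $+$ | $-$ |
| exceptional | $<'$ | $+1$ | $\equiv k$ | $+$ | $+$ |

Ordinary steps increase in both orders. Consecutive ordinary steps have the same label and opposite signs.

**3.1 Lemma.** *In a Sturm template, let $y_0y_1$ be an exceptional step, read forwards or backwards. Continue in that direction through $y_1,\dots,y_s$ by ordinary steps, as long as possible. Then $s$ is odd, and $y_0$ is incident to $y_1,y_3,\dots,y_s$ with sign $+$. The orbit continues by an exceptional step to a cell of dimension $i(y_0)$.*

**Proof.** Condition (iv) applies to each segment $y_0,\dots,y_{2m}$. Hence $y_0$ is incident to every $y_l$ with $l$ odd. The cells $y_{2m\pm1}$ are partners in opposite fans of $y_{2m}$. By the sign rule, all these incidences with $y_0$ have sign $+$.

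We claim that the orbit does not stop at $y_s$. For this we need a cell beyond $y_s$, in the order and direction of the next step. For odd $s$, the cell $y_0$ will do. Indeed, it lies behind $y_s$ in the other order, and the two orders disagree on $y_0y_s$. For even $s$, take the partner of $y_{s-1}$ between $y_0$ and $y_s$. Since $y_{s-1}$ is a $+$pole, this partner lies in the opposite fan of $y_s$. It is therefore beyond $y_s$ in both orders.

So the orbit continues by an exceptional step, and it remains to exclude even $s$. For even $s$, the dimensions of $y_0$ and $y_{s+1}$ differ by three. Read from its lower end, the orbit segment is

$$e,\ F_1,\ Q_1,\ \dots,\ F_t,\ Q_t,\ R,$$

with cells $e,F_j,Q_j,R$ of dimensions $l,l+1,l+2,l+3$, respectively. By the table, the two end links have sign $+$ and a common type $\gamma$. The other links have type $+$, and $F_j\in\Delta^{-\gamma}Q_j$.

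Let $F$ be the $+$pole of $\Delta^\gamma Q_t$. By (iv) and the sign rule, $e\in\Delta^+F$. Since $Q_t$ is the $\gamma$-pole of $\Delta^+R$, lemma 2.2 identifies $F$ as the $+$pole of $\Sigma^{l+1}_\gamma(R)$. Thus

$$e\in\Sigma^l_+(R). \tag{3.1}$$

On the other hand, the first paragraph, applied from $R$, gives $Q_1\in\Delta^+R$. Since $Q_1$ is the $+$pole of $\nabla^{-\gamma}F_1$, its partner $Q'$ between $R$ and $F_1$ lies in $\nabla^\gamma F_1\cap\Delta^+R$. Since $F_1$ is the $\gamma$-pole of $\nabla^+e$, its partner between $Q'$ and $e$ lies in $\nabla^-e\cap\Delta^\gamma Q'$. By (2.1) and (i),

$$e\in\Sigma^{l+1}_\gamma(Q')\subset\Sigma^{l+2}_+(R)\cup\Sigma^{l+1}_\gamma(R).$$

This contradicts (3.1). ∎

**3.2 Lemma.** *In a Sturm template, each exceptional step of label $k$ lies on a cycle of $\pi$ of the form*

$$F_1,Q_1,F_2,\dots,Q_{t-1},F_t,\ g_1,p_1,g_2,\dots,p_{r-1},g_r. \tag{3.2}$$

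*Here $r,t\ge1$, and $p_l,g_l,F_j,Q_j$ have dimensions $k-1,k,k+1,k+2$, respectively.*

**Proof.** By lemma 3.1 and injectivity, the orbit is periodic and is a concatenation of blocks (3.2). Consider one block, and let $e=\pi^{-1}(F_1)$ be the last cell of the preceding block. We show $g_r\le_0e$. Periodicity then forces equality, so there is only one block.

The cell $e$ is the sink of $\Delta^+F_1$. It therefore suffices to prove $g_l\in\Delta^+F_j$ for all $l,j$. Lemma 3.1, applied to $F_tg_1$ in both directions, gives this for $l=1$ and for $j=t$.

Inductively, assume $g_l\in\Delta^+F_j$ and $g_{l+1}\in\Delta^+F_{j+1}$. Since $g_l$ is the $+$pole of $\nabla^+p_l$, its partner $g$ between $F_j$ and $p_l$ lies in $\nabla^-p_l\cap\Delta^+F_j$. Both $F_j$ and $F_{j+1}$ are $+$poles of lower fans of $Q_j$. Hence $g$ and $g_{l+1}$ both lie in $\Sigma^k_+(Q_j)$. Both have $p_l$ as a $-$facet, so (2.1) gives $g_{l+1}=g\in\Delta^+F_j$. ∎

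**3.3 Theorem.** *The two orders of a Sturm template define a Sturm permutation. Its Morse numbers are the cell dimensions.*

**Proof.** The $<_0$-first cell has no $-$facet, so it is a vertex. Since $H_0$ and $H_1$ agree at vertices, it is also $<_1$-first. The same argument applies to the last cell. Dimensions change by one along $h_0$. Hence $N$ is odd and $i(h_0(j))\equiv j+1$.

A step of $h_0$ increases in $<_1$ exactly if its label is even. This gives (1.2) for the dimensions.

By (F1), it remains to exclude crossings. Consider any arc. By $\kappa$ we may assume that it has sign $+$. It is then the step $F_tg_1$ of a cycle (3.2). The arcs $p_lg_{l+1}$ and $F_jQ_j$ start at cells of the same parity as $F_t$, and so lie in the same half-plane. They increase in $<'$, and the remaining steps from $g_1$ to $F_t$ join axis neighbors.

The points strictly beneath our arc are thus partitioned into closed intervals spanned by shorter arcs of the same half-plane. By induction on the length of the arc, no arc of that half-plane joins one of these points to a point outside. ∎

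## 4 Noses: the orders determine the complex

This section removes the third obstacle, by induction on the number of cells.

A *nose* of a scheme is a pair $\{\mathcal O,w\}$ which is adjacent in both orders. Write $i(\mathcal O)=n$ and $i(w)=n-1$. By $\kappa$ we assume that the incidence has sign $+$. By theorem 2.4 it is a link of both types. Source and sink therefore coincide in both of its fans, and

$$\Delta^+\mathcal O=\{w\},\qquad\nabla^+w=\{\mathcal O\}. \tag{4.1}$$

Put $A=\Delta^-\mathcal O$ and $B=\nabla^-w$. To *cancel* the nose, delete $\mathcal O$ and $w$. For each $(b,a)\in B\times A$, add a new incidence $ba$ of sign $-$.

We define the new partners as follows. A new flag $(b,a,p)$ comes from an old flag $(\mathcal O,a,p)$.

- If the old partner is $(\mathcal O,a',p)$ with $a'\in A$, call $(\mathcal O,a,p)$ *inner*. Pair $(b,a,p)$ with $(b,a',p)$.
- Otherwise the old partner is $(\mathcal O,w,p)$. Let $(b,a,p)$ take the place of the deleted flag $(b,w,p)$, which has the same ends and signs.

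By (4.1), each deleted flag $(b,w,p)$ is replaced exactly once. New flags $(Q,b,a)$ are treated dually, and $(Q,b,w)$ is called inner if its partner avoids $\mathcal O$. The resulting involution obeys the sign rule.

**4.1 Lemma.** *Cancelling a nose in a scheme with at least three elements produces a scheme. Its orders are the restrictions of the original orders.*

**Proof.** *Step 1: (S1).* Each new edge replaces a directed path through $a,\mathcal O,w,b$, in either graph. Hence all edges respect the old orders.

All surviving neighbors of the nose lie in $A\cup B$ or are incident to a member of $A\cup B$. Each of $A,B$ is connected through its arrows, and new edges join the two if both are nonempty. So the graph stays connected.

*Step 2: (S2).* By duality we only treat lower fans. By acyclicity it suffices to show that their numbers of sources and sinks do not increase. Only fans of elements of grades $n+2$, $n+1$, and $n$ change.

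A fan of $R$, with $i(R)=n+2$, may lose an arrow $Q\Rightarrow Q'$ through $\mathcal O$. The move from $(R,Q,\mathcal O,w)$ to $(R,Q',\mathcal O,w)$ records no letter. By (4.1), both adjacent moves record L. By (S3) the word is LL. On the rest of the cycle the uppermost and lowest signs are therefore constant, and the middle sign alternates. This part of the cycle is a path of arrows from $Q$ to $Q'$ through members of $B$. That path survives, so no source or sink is created.

In a fan of $Q$, with $i(Q)=n+1$, a member $\mathcal O$ has exactly one outgoing arrow $\mathcal O\Rightarrow b$, through $w$. There are no other arrows through $w$. Cancellation contracts these arrows and adds no others. This does not increase the number of sources or sinks.

In $\Delta^-b$, with $i(b)=n$, each member $w$ is replaced by a copy of $A$, which inherits its arrows. We show that the sink of $A$ inherits an outgoing arrow whenever $w$ has one. The statement for sources follows by reversing the signs at labels $\not\equiv n-1$.

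By the sign rule, $p\in\Delta^+w$ gives an outgoing arrow exactly if $p<_0b$. If some $p$ does, so does the source $p_*$ of $\Delta^+w$. This arrow passes to the member $a$ for which $(\mathcal O,a,p_*)$ is the partner of $(\mathcal O,w,p_*)$.

Suppose $a$ is not the sink of $A$. Then some $p'\in\Delta^+a$ satisfies $p'<_0\mathcal O<_0p_*$. So $p_*$ is not the source of $\Delta^+a$, and has an incoming arrow there through some $r\in\Delta^-p_*$.

The lower move at $(\mathcal O,a,p_*,r)$ records L. The upper move, to $(\mathcal O,w,p_*,r)$, records U. The next lower move records nothing, because $p_*$ is the source of $\Delta^+w$. The next upper move records U, by (4.1). The subword LUU contradicts (S3).

*Step 3: (S3).* Only cycles with top grade $n$, $n+1$, or $n+2$ are modified. The last case is dual to the first.

For top grade $n$ and fixed $b\in B$, the new flags $(b,a,p,r)$ are copies of old flags $(\mathcal O,a,p,r)$. An old cycle from $\mathcal O$ to $r$ which avoids $w$ is copied with its word. Any other such cycle visits $w$ exactly once, because each visit records two U. By (S3), its remaining part records one L if the lower move at $w$ does, and no letter otherwise. A copy of this part replaces the lower move between $(b,w,p,r)$ and $(b,w,p',r)$. No word changes.

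For top grade $n+1$, a new flag $(Q,b,a,p)$ corresponds to the pair $(Q,b,w)$, $(\mathcal O,a,p)$. If both are inner, it lies on a cycle of length four with word ULUL. If only the first is inner, it takes the place of $(Q,b,w,p)$. If only the second is inner, it takes the place of $(Q,\mathcal O,a,p)$. If neither is inner, it replaces the three consecutive flags

$$(Q,b,w,p),\quad(Q,\mathcal O,w,p),\quad(Q,\mathcal O,a,p),$$

between which no letter is recorded. Again the old words are unchanged.

We have thus obtained a scheme. Its orders are total by theorem 2.4, and agree with the old ones by step 1. ∎

Let $d(v,y)$ be the signed number of incidences from $v$ down to $y$. Parallel incidences have equal signs, by acyclicity. The sign rule gives $d^2=0$. Cancellation replaces $d$ by

$$\tilde d(v,y)=d(v,y)-d(v,w)\,d(\mathcal O,y). \tag{4.2}$$

This only affects pairs with the label of the nose and the opposite sign. Note that the order $<_0$ prescribes the sign of any possible incidence.

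We say that the orders of a scheme *form a meander* if $N$ is odd and they enumerate the transverse crossings of an axis with a simple curve, running from infinity to infinity. Here $<_0$ is the order along the curve and $<_1$ the order along the axis. This property survives cancellation: push the arc of the nose across the axis.

**4.2 Theorem.** *Let two schemes on the same graded set have the same two orders, and let these orders form a meander. Then their incidence numbers $d,d'$ coincide.*

**Proof.** We use induction on $N$, the case $N=1$ being trivial. For $N\ge3$, innermost arcs provide noses $\nu=\{\mathcal O,w\}$ and $\nu'$ in opposite half-planes. They cannot have both the same label and the same sign, because these data determine the parity of the initial point of an arc. We normalize $\nu$ as in (4.1). By lemma 4.1 and induction, $d$ and $d'$ agree after cancellation of either nose.

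It suffices to prove

$$d(\mathcal O,\cdot)=d'(\mathcal O,\cdot). \tag{4.3}$$

Indeed, duality then gives $d(\cdot,w)=d'(\cdot,w)$. Formula (4.2) gives equality away from $\nu$. The remaining entries $d(w,\cdot)$ and $d(\cdot,\mathcal O)$ are determined by $d^2=0$ and $d(\mathcal O,w)=1$.

Suppose $d(\mathcal O,a)\ne d'(\mathcal O,a)$, say with $d(\mathcal O,a)\ne0$. By (4.1), this pair has sign $-$ and label $n-1$. Cancellation of $\nu'$ does not modify such entries. Therefore $\nu'$ contains $\mathcal O$ or $a$.

*Case 1: $\nu'=\{y,\mathcal O\}$.* Here $y<_0\mathcal O$. If $i(y)=n-1$, then $\Delta^-\mathcal O=\{y\}$ in both schemes, which proves (4.3). If $i(y)=n+1$, then $\Delta^+y=\{\mathcal O\}$. But by (4.1), the partner of $(y,\mathcal O,w)$ provides a second member of that fan, a contradiction.

*Case 2: $\mathcal O\notin\nu'$.* Every discrepancy in (4.3) occurs at an element of $\nu'$ of grade $n-1$, so $a$ is the only one. If $\nu'$ had label $n-1$, it would have sign $-$. Then $\nabla^-a$ would consist of its other element alone, contrary to $d(\mathcal O,a)\ne0$. Hence $\nu'=\{a,p\}$ with $i(p)=n-2$.

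Since $a$ is alone in its fan at $p$, the partner $(\mathcal O,a',p)$ of $(\mathcal O,a,p)$ has $a'\in\Delta^-\mathcal O$. In both orders, $p$ lies between $a$ and $a'$. So in each order, $p$ lies on the same side of the nose $\nu$ as $a$. Since the labels $n-1$ and $n-2$ have opposite parity, this excludes an incidence $wp$ in either scheme.

For $y\ne w$ we have $d(y,p)=d'(y,p)$, by cancellation of $\nu$. Subtracting $d'^2(\mathcal O,p)=0$ from $d^2(\mathcal O,p)=0$ now leaves

$$\big(d(\mathcal O,a)-d'(\mathcal O,a)\big)\,d(a,p)=0.$$

Since $d(a,p)=\pm1$, this is a contradiction. ∎

## 5 Sturm complexes are templates

Let $\mathcal C$ be the signed Thom-Smale complex of (1.1). As a global attractor, it is connected. By (F4), each edge of $H_\iota$ increases the value at $x=\iota$. This proves (ii). We verify the other conditions in turn.

**5.1 Lemma.** *$\mathcal C$ satisfies the tiling condition (i).*

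**Proof.** Put $\mu_l(\varphi)=\int_0^1(-x)^l\varphi\,dx$ and $P^j=(\mu_0,\dots,\mu_{j-1})$. Test $\varphi\not\equiv0$ against $\prod_s(\xi_s-x)$, where the $\xi_s$ mark its sign changes. This shows

$$P^j\varphi=0\ \Longrightarrow\ z(\varphi)\ge j,\qquad\quad P^j\varphi=0,\ z(\varphi)=j_\pm\ \Longrightarrow\ \pm\mu_j(\varphi)>0. \tag{5.1}$$

By (F4), $P^j$ therefore embeds each closed $j$-dimensional hemisphere in $\mathbb R^j$.

Fix $K=\operatorname{clos}\Sigma^j_\alpha(v)$ with $j\ge1$. The map $P^{j-1}$ embeds both $\operatorname{clos}\Sigma^{j-1}_\pm(v)$ as balls with the same boundary. By invariance of domain and the Jordan-Brouwer theorem, the two images are the same ball $D$. (For $j=1$, $D$ is a point.)

Under $P^j$, these two hemispheres become graphs of continuous functions on $D$ which agree exactly on $\partial D$. By the same theorems, $P^jK$ is the region between the graphs. Likewise, for each $j$-cell $F\subset K$, the set $P^j\operatorname{clos}c_F$ is the region between the graphs given by $\operatorname{clos}\Sigma^{j-1}_\pm(F)$.

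We claim that the sign $+$ always marks the upper graph. For $F$, choose $u\in\Sigma^{j-1}_+(F)$ with $P^{j-1}(u-F)=0$. Then $z(u-F)\ge j-1$. The backward limit $w$ of $u$ satisfies $z(w-F)=(j-1)_+$. So the zero number has not dropped, and $z(u-F)=(j-1)_+$. By (5.1), $P^ju$ lies above $P^jF$.

For $K$, let $\Sigma^{j-1}_\beta(v)$ give the upper graph. Choose a $(j-1)$-cell $e$ in it, and a $j$-cell $F\subset K$ with facet $e$. Then $e$ lies on the upper graph of $F$, so $z(e-F)=(j-1)_+$. Since $z(F-v)=j$, the functions $e-F$ and $F-v$ have the same sign at one end of $[0,1]$. Their sum $e-v$ has that sign there, too. As $z(e-v)=z(e-F)$, we conclude $\beta=+$.

Now $\Sigma^j_\alpha(v)\cup\Sigma^{j-1}_+(v)$ projects onto those points of $P^jK$ from which a short downward segment stays in $P^jK$. Such a segment starts out in one of the finitely many closed $j$-cells, because these meet vertical lines in intervals. This happens for $F$ exactly if the point lies in $P^j(c_F\cup\Sigma^{j-1}_+(F))$. The segment then enters $P^jc_F$ immediately, so $F$ is unique. This proves (i) for $\beta=+$. Upward segments give $\beta=-$. ∎

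**5.2 Lemma.** *$\mathcal C$ satisfies the bipolarity condition (iii).*

**Proof.** We realize the nonempty upper fans of $\mathcal C$ as lower fans of another Sturm complex.

Consider two operations on dissipative meanders. The first adds a new first and a new last element to both orders. The second, suspension, reverses $<_1$ before adding these elements. In both cases the old arcs switch half-planes. The two new arcs join axis neighbors in the first case, and are outermost in the second. So both operations produce dissipative meanders. By (1.2), the old Morse numbers become $1-i$ and $1+i$, respectively, and the new ones are zero.

Apply the first operation once and the second $2m$ times, with $2m\ge\dim\mathcal C$. By (F1) we obtain a Sturm complex $\mathcal C^*$. It contains $\mathcal E$, in its original orders, as an interval of both orders. By (F2),

$$i^*=2m+1-i,\qquad z^*=2m-z\qquad\text{on }\mathcal E.$$

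Moreover, $z^*(y-\cdot)$ is constant on $\mathcal E$ for each new $y$.

By (F3), two elements of $\mathcal E$ are incident in $\mathcal C^*$ exactly if they are incident in $\mathcal C$. Hence $\nabla^\alpha e$ is the intersection of $\mathcal E$ with a lower fan of $e$ in $\mathcal C^*$.

If $\nabla^\alpha e$ contains some $F$, that lower fan contains no new $y$, because $F$ would block $e\leadsto y$. Arrows between elements of $\mathcal E$ pass through $\mathcal E$, since it is an interval. The two fans are therefore the same directed graph. Lemmas 5.1 and 2.2, applied to $\mathcal C^*$, show that it has one source and one sink. ∎

Theorem 2.4 now applies to $\mathcal C$, and its two orders are the boundary orders.

**5.3 Lemma.** *$\mathcal C$ satisfies the overlap condition (iv).*

**Proof.** Take a path as in (iv). By $\kappa$ and $\varrho$, we may assume that $y_0y_1$ is a link $F\to g$ of sign $+$ and type $-$. Let $k=i(g)$, and define $\pi$ as in section 3. By the table there, the whole path lies on the orbit of $F$.

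The arcs of the meander do not cross. Starting from $g$, the orbit therefore runs through the maximal arcs beneath $Fg$, in the direction of $<'$, and returns to $F$. These arcs are ordinary steps. So exactly one $<_0$-step of the cycle lowers the dimension, and hence exactly one $<'$-step raises it. The cycle thus has the form (3.2), with $F=F_t$ and $g=g_1$.

The cell $y_{2m}$ is some $Q_j$ or $p_l$, and the poles in question are its two neighbors on the cycle. It suffices to show $F_j\leadsto g_l$ for all $j,l$.

In $<_0$, all $F_j,Q_j$ precede all $g_l,p_l$. In $<'$, they follow them. Starting from $z(F_t-g_1)=k$, fact (F2) therefore gives $z(F_j-g_l)=k$.

Suppose $y$ blocks this pair. The parity of $z(F_j-y)=z(y-g_l)=k$ gives $g_l<'y<'F_j$. In particular, $y$ is not on the orbit segment from $F_j$ to $g_l$. Follow $z(\cdot-y)$ along this segment, using (F2). The ordinary $<_0$-steps do not pass over $y$ in $<'$ and contribute zero. The $<'$-steps lower the dimension and contribute at most zero. The step $F_tg_1$ passes over $y$ and contributes $-1$.

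Hence $z(g_l-y)<z(F_j-y)$, a contradiction. Now (F3) proves the lemma. ∎

**Proof of theorem 1.2.** We have just shown that Sturm complexes are templates. Theorem 2.4 gives the description of their boundary orders.

Conversely, let $\mathcal C$ be a template. By theorem 3.3 and (F1), some equation (1.1) has the same two orders, with Morse indices equal to the cell dimensions. Its signed Thom-Smale complex $\mathcal C_f$ is a template, too. By theorem 4.2, $\mathcal C$ and $\mathcal C_f$ have the same signed incidences.

Incidences determine the face poset, and hence a regular cell complex up to cell homeomorphism. By (2.1), their signs determine the $j$-cells of each $\Sigma^j_\pm(v)$, successively for decreasing $j$. These cells determine the closed hemispheres, and thereby the open ones. Hence $\mathcal C\cong\mathcal C_f$. ∎

## 6 Discussion

For a closed 3-cell $\mathcal O$, condition (iv) with $m=1$ and $y_2=\mathcal O$ is the meridian overlap condition of [FR18]. The antipodal octahedron of [FR20] violates it. Three further examples show what changes beyond 3-balls.

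**A Sturm meander is not enough.** Take vertices $1,3,7,11$, edges

$$2=(1\mid3),\qquad4,6=(3\mid7),\qquad8=(7\mid11),\qquad10=(1\mid11),$$

and faces $5=(4\mid6)$ and $9=(2,6,8\mid10)$. This planar Sturm complex has $h_0=\mathrm{id}$ and $h_1=(1,10,9,2,3,6,5,4,7,8,11)$.

Now attach face $9$ along edge $4$ instead of edge $6$. Conditions (i) and (ii) persist, and so do both Hamiltonian paths. But $\nabla^-4=\{5,9\}$ has two sources, so the new complex is not Sturm. Thus theorem 4.2 fails without bipolarity of the upper fans.

**Closed cells need not be Sturm.** It was suggested in [BG16] to proceed by induction on dimension, gluing Sturm balls from closed hemispheres which are known from the previous step. For signed complexes, this meets an obstruction in dimension four.

**6.1 Proposition.** *There is a four-dimensional Sturm complex with a closed 3-cell which is also a closed hemisphere and which, with its inherited signs, is not Sturm.*

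**Proof.** Let $h_0=\mathrm{id}$ and

$$h_1=(1,12,7,6,13,16,3,10,9,4,15,14,5,8,11,2,17).$$

Up to $\kappa$, this is the Sturm permutation $\sigma_{22}$ of [FR23]. From (1.2) and (F2) we obtain:

| $v$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 | 16 | 17 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $i(v)$ | 0 | 1 | 2 | 3 | 2 | 1 | 2 | 3 | 4 | 3 | 2 | 1 | 0 | 1 | 2 | 1 | 0 |
| $z(v-10)$ | 0 | 1 | 2 | 3 | 3 | 2 | 2 | 3 | 3 | – | 2 | 1 | 1 | 2 | 2 | 1 | 0 |

Since $\{9,10\}$ is a nose, $K:=\operatorname{clos}c_{10}=\operatorname{clos}\Sigma^3_+(9)$. By (F2) and (F3), $K$ consists of the vertices $1,13,17$ and the cells

$$\begin{gathered}
2=(1\mid17),\qquad6,12=(1\mid13),\qquad14,16=(13\mid17),\\
3=(2\mid6,16),\quad7=(6\mid12),\quad11=(2\mid12,14),\quad15=(14\mid16),\\
10=(3,7\mid11,15).
\end{gathered}$$

Within $K$, the path $12,7,10$ satisfies the hypothesis of (iv) with $\alpha=+$. The $+$pole of $\Delta^+10$ is $15$, which is not incident to $12$. Hence $K$ is not Sturm. ∎

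In the full complex there is no contradiction. There the $+$pole of $\nabla^-7$ is $8$, so $7$ and $10$ are not joined by a link of type $+$. This is why (iv) is imposed only along links, and not on every cell.

**Overlap cannot be checked cell by cell.** Cut the 3-cell of $K$ along a new face $F=(2\mid12,16)$ into $Q_1=(3,7\mid F)$ and $Q_2=(F\mid11,15)$. Both closed 3-cells are Sturm 3-balls, by the criterion of [FR18]. Their union is not Sturm, because the path $12,7,Q_1,F,Q_2$ violates (iv) with $m=2$.

Theorem 1.2 concerns signed complexes. It implies that an unsigned regular cell complex is the Thom-Smale complex of some equation (1.1) exactly if it admits hemisphere decompositions which make it a template. We do not know a criterion for this which avoids the choice of hemispheres.
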